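\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\de}{\overset{\text{def}}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Second Order Phase Transition under Strong Asynchronism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver must decode and exactly locate a length $n$ codeword hidden in
exponentially many slots of noise, while sampling only a fraction
$\rho=\omega(1/n)$ of the channel outputs. Li and Tchamkerten found that the
second order term of the best code size undergoes a phase transition: it is of
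order $1/\rho$ when $\rho=O(1/\sqrt n)$, and it equals the full sampling term
when $\rho=\omega(1/\sqrt n)$. This paper gives a short, self-contained proof.
One sequential test replaces their multiphase detector, and the converse consists
of a counting argument and one change of measure. Their dispersion constant is
recovered at every positive asynchronism exponent below the critical one. Above
it we show that their constant can be wrong, and we determine the correct one.
The same proof shows that the transition disappears when a delay of $n(1+o(1))$
is tolerated.
\end{abstract}

\section{Introduction}
A strongly asynchronous channel \cite{TCW} carries pure noise except during one
burst of $n$ symbols, whose position among $e^{n\alpha}$ slots is unknown to the
receiver. For a discrete memoryless channel $W$ with noise distribution
$W_\star$, the capacity is \cite{CTT}
\begin{equation}\label{cap}
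C(\alpha)\de\max_{P:\,D(PW\|W_\star)\ge\alpha} I(P,W).
\end{equation}
It coincides with the synchronous capacity $C$ up to a critical exponent
$\bar\alpha$. It is not reduced by asking for the exact position of the burst
\cite{Pol}, nor by letting the receiver see only a fraction $\rho_n=\omega(1/n)$
of the outputs \cite{CT}.

Li and Tchamkerten \cite{LT} imposed both requirements and studied the next term
of the expansion. Their main theorem\footnote{Theorem numbers and comments on
\cite{LT} refer to its arXiv version.} \cite[Theorem 5]{LT} concerns the largest
size $M_2^*$ of a code with error probability $\eps$. For
$\rho_n=\omega(1/\sqrt n)$ it states that
\begin{equation}\label{LT1}
\ln M_2^*=nC(\alpha)-\sqrt{nV_\eps(\alpha)}\,Q^{-1}(\eps)+o(\sqrt n),
\end{equation}
where $V_\eps(\alpha)$ is the dispersion of the maximizers in \eqref{cap}. For
$\rho_n=O(1/\sqrt n)$ and $\rho_n=\omega(1/n)$ it states that
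\begin{equation}\label{LT2}
\ln M_2^*=nC(\alpha)-\Theta(1/\rho_n)+O(\sqrt n).
\end{equation}

We obtain both regimes from one coding scheme and one converse. The statement
turns out to need corrections, so we list exactly what is proved.
\begin{enumerate}
\item \emph{Minimum delay:} Theorem~\ref{main} gives \eqref{LT2} for all
$\alpha>0$ below the synchronization threshold, and \eqref{LT1} for
$0<\alpha<\bar\alpha$. For $\alpha\ge\bar\alpha$ it gives \eqref{LT1} with the
correct coefficient of $\sqrt n$, which is still that of full sampling.
\item \emph{Small delay:} Theorem~\ref{small} shows that with delay $n(1+o(1))$
this coefficient applies to every $\rho_n=\omega(1/n)$. This is
\cite[Theorem 6]{LT}, with the same correction and with remainder $o(\sqrt n)$
in place of $O(\ln n)$.
\item \emph{Counterexamples:} Proposition~\ref{counter} shows that these
departures from \cite{LT} are forced. The original statements fail at
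$\alpha=0$, the constant in \eqref{LT1} can fail for $\alpha>\bar\alpha$, and
the $O(\ln n)$ remainder can fail even for $\alpha<\bar\alpha$.
\end{enumerate}

\subsection*{Related works}
The closest work is \cite{LT}. Its receiver, adapted from \cite{CT}, runs a
cascade of fixed length tests whose number grows with $n$. Its analysis also
imports an overlap argument from \cite{Gray} and three converse arguments from
\cite{Pol}, \cite{CT}, and \cite{PPV}, the last extended to constrained inputs.
None of these results is needed here.

Several of our ideas do come from earlier work. The sampling model is that of
\cite{TCC}. Preambles, periodic wake-ups, and waiting for a wake-up before
transmitting appear in \cite{TCC,CT,LT}. That the receiver must miss about
$1/\rho$ symbols is the mechanism identified in \cite{CT,LT}. Our wake-up rule is
a truncated one-sided sequential test in the sense of Wald \cite{Wald}. Banerjee
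and Veeravalli \cite{BV} alternate such tests with sleep periods for quickest
change detection.

Threshold decoding and converses by change of measure are classical
\cite{Fei,VH,PPV}, and Polyanskiy \cite{Pol} used them to show that moderate
asynchronism does not affect dispersion under full sampling. The max-min form
\eqref{maxmin} of capacity comes from \cite{CTT}. Moving the input distribution
by $O(1/\sqrt n)$ to balance two competing tests is an idea from network
problems \cite{HKE,ST}.

\subsection*{Paper organization}
Section~\ref{model} describes the model, Section~\ref{results} states the
results, and Section~\ref{proofs} proves them. The appendices contain a central
limit computation and the last counterexample.

\subsection{Notation}
We write $W_x=W(\cdot|x)$, $PW=\sum_xP(x)W_x$, and $I(P)=I(P,W)$. The
conditional information variance is
\[
V(P,W)\de\sum_xP(x)\operatorname{Var}_{Y\sim W_x}\ln\frac{W_x(Y)}{PW(Y)},
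\]
and $Q$ is the Gaussian tail function. The $\eps$-quantile of a random variable
$Z$ is $q_\eps(Z)\de\inf\{z:\PP(Z\le z)\ge\eps\}$, so that
\[
\PP(Z<q_\eps(Z))\le\eps,\qquad \PP(Z>q_\eps(Z))\le1-\eps.
\]
For a vector $a$, $\min(a)$ is its smallest coordinate. Intervals $[s,t)$ are
sets of integers. We put $\Gamma\de(n+1)^{|\cX|}$. For $k\le n$ there are at most
$\Gamma$ types of length $k$, and the class of such a type $P$ has
$P^k$-probability at least $1/\Gamma$ \cite[Ch.~11]{CoverThomas}.

\section{Model}\label{model}
The model is that of \cite{LT}. The alphabets $\cX$ and $\cY$ are finite,
$\star\in\cX$ is the idle symbol, and every output is reachable from some input.
Let $A=\lceil e^{n\alpha}\rceil$. A uniform message $m\in\{1,\dots,M\}$ arrives
at an independent uniform time $\nu\in\{1,\dots,A\}$. Its length $n$ codeword is
sent starting at a time $\sigma(\nu,m)$ with $\nu\le\sigma\le A$. In all other
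slots of $[1,A+n)$ the input is $\star$. We write $\PP_{m,t}$ for the law given
$m$ and $\nu=t$, and $\PP_\star$ for the law under pure noise.

The receiver chooses each sampling time as a possibly randomized function of the
earlier samples. It stops at a time $\tau$ and declares $\hat m$, both on the
basis of the samples taken so far. The set of sampling times up to $t$ is
$\cS^t$.

\begin{definition}[Code sizes]
Transmission \emph{succeeds with minimum delay} if
\[
\hat m=m,\qquad |\cS^\tau|\le\rho\tau,\qquad \tau-\nu+1=n.
\]
It \emph{succeeds with delay $d$} if the last condition is replaced by
$\tau-\nu+1\le d$. Let $M_2^*$ and $M_1^*$, respectively, be the largest $M$ for
which some code makes every message succeed with probability at least $1-\eps$,
on average over $\nu$.
\end{definition}

\begin{definition}[Dispersion]
Let $\Pi_\alpha$ be the set of maximizers in \eqref{cap}. Then $V_\eps(\alpha)$
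is the minimum of $V(P,W)$ over $\Pi_\alpha$ if $\eps<1/2$, and the maximum if
$\eps\ge1/2$.
\end{definition}

All inputs $\bar P$ that achieve $C$ induce the same output distribution, and it
is positive on $\cY$ \cite[Sec.~4.5]{Gal}. The critical exponent and the
synchronization threshold are
\[
\bar\alpha\de D(\bar PW\|W_\star),\qquad \alpha(W)\de\max_xD(W_x\|W_\star).
\]
As in \cite{LT} we assume $\alpha<\alpha(W)$. Fix a letter $x^*$ attaining
$\alpha(W)$. Mixing $x^*$ with a little of $\star$ shows that $C(\alpha)>0$.

\section{Results}\label{results}
We first define the second order coefficient. Suppose $W_\star$ has no zero
entry, and let
\begin{align*}
J(P)&\de\sum_xP(x)D(W_x\|W_\star)-\alpha\\
&=I(P)+D(PW\|W_\star)-\alpha .
\end{align*}
Then
\begin{equation}\label{maxmin}
C(\alpha)=\max_P\min\{I(P),J(P)\}.
\end{equation}
Indeed, the minimum is $I(P)$ when $P$ is feasible in \eqref{cap}. Otherwise it
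is $J(P)$. Moving $P$ toward the point mass at $x^*$ then does not decrease the
affine function $J$, and it leads to a feasible point where $I=J$.

\begin{definition}[Second order coefficient]
Let $\Pi^*$ be the set of maximizers in \eqref{maxmin}, and put
\begin{align*}
\Delta(P)&\de\big(I(P)-C(\alpha),\,J(P)-C(\alpha)\big),\\
\cK&\de\{s\Delta(P'):s\ge0,\ P'\text{ a distribution on }\cX\}.
\end{align*}
Let $G^P$ be a centered Gaussian pair with covariance matrix
\[
\Sigma(P)\de\sum_xP(x)\operatorname{Cov}_{Y\sim W_x}
\Big(\ln\frac{W_x(Y)}{PW(Y)},\,\ln\frac{W_x(Y)}{W_\star(Y)}\Big).
\]
Then
\begin{equation}\label{kappa}
\kappa_\eps(\alpha)\de\sup_{P\in\Pi^*,\,a\in\cK}q_\eps\big(\min(G^P+a)\big).
\end{equation}
If $W_\star$ has a zero entry, then $\bar\alpha=\infty$ and we set
$\kappa_\eps(\alpha)\de-\sqrt{V_\eps(\alpha)}\,Q^{-1}(\eps)$.
\end{definition}

\begin{theorem}[Minimum delay]\label{main}
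Let $0<\alpha<\alpha(W)$ and $0<\eps<1$. If $\rho_n=\omega(1/\sqrt n)$, which
includes full sampling, then
\begin{equation}\label{fast}
\ln M_2^*=nC(\alpha)+\kappa_\eps(\alpha)\sqrt n+o(\sqrt n),
\end{equation}
where
\begin{equation}\label{classical}
\kappa_\eps(\alpha)=-\sqrt{V_\eps(\alpha)}\,Q^{-1}(\eps)
\quad\text{for }\alpha<\bar\alpha .
\end{equation}
If $\rho_n=O(1/\sqrt n)$ and $\rho_n=\omega(1/n)$, then
\begin{equation}\label{slow}
\ln M_2^*=nC(\alpha)-\Theta(1/\rho_n)+O(\sqrt n).
\end{equation}
\end{theorem}

\begin{theorem}[Small delay]\label{small}
Let $0<\alpha<\alpha(W)$, $0<\eps<1$, and $\rho_n=\omega(1/n)$. If $d_n=O(n)$
and $\rho_n(d_n-n)\to\infty$, then
\[
\ln M_1^*=nC(\alpha)+\kappa_\eps(\alpha)\sqrt n+o(\sqrt n).
\]
One admissible delay is $d_n=n+\lceil\sqrt{n/\rho_n}\,\rceil=n(1+o(1))$.
\end{theorem}

The two coordinates in \eqref{kappa} correspond to two tasks: telling the
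codewords apart, and telling a codeword from noise. For $\alpha<\bar\alpha$ the
second task has a margin linear in $n$ and drops out. For $\alpha\ge\bar\alpha$
there is no margin. Every $P\in\Pi_\alpha$ then satisfies
$D(PW\|W_\star)=\alpha$, since otherwise it would be a local, hence global,
maximizer of $I$. The proof in \cite{LT} needs a parameter
$\delta_1\in(0,D(PW\|W_\star)-\alpha)$, and in this range there is none.
Part (b) below shows that the gap cannot be repaired.

\begin{proposition}[Counterexamples]\label{counter}
Let $0<p<1/2$ and $\ell=\ln\frac{1-p}{p}$.
\begin{enumerate}
\item[(a)] If $\alpha=0$, then $\ln M_2^*\le n\rho_n\ln|\cY|+O(1)$. So
\eqref{LT1} and \eqref{LT2} fail when $\rho_n\to0$.
\item[(b)] Let $\cX=\{0,1,\star\}$ and $\cY=\{0,1\}$. Let $0$ and $1$ be flipped
with probability $p$, and let $W_\star$ be uniform. With $v=p(1-p)\ell^2$, every
$0<\alpha<\alpha(W)$ satisfies
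\[
\kappa_\eps(\alpha)=-\sqrt v\,Q^{-1}(\eps),\qquad V_\eps(\alpha)<v.
\]
So \eqref{LT1} fails for all $\eps\ne1/2$, even under full sampling.
\item[(c)] Take the binary symmetric channel with crossover probability $p$ and
$\star=0$. Let $0<\alpha<\bar\alpha$, $\eps=1/2$, $d_n=O(n)$, and let
$n\rho_n\to\infty$ with $n\rho_n=o(\ln n)$. Then
\[
\ln M_1^*\le nC-\sqrt n\,e^{-O(n\rho_n)}=nC-n^{1/2-o(1)},
\]
whereas \cite[Theorem 6]{LT} asserts $nC+O(\ln n)$.
\end{enumerate}
\end{proposition}

Since $n\rho_n$ may grow arbitrarily slowly, part (c) shows that the remainder in
Theorem~\ref{small} cannot be improved under its hypotheses. Table~\ref{tab}
collects the second order terms.

\begin{table}
\renewcommand{\arraystretch}{1.4}
\caption{Second order term for $0<\alpha<\alpha(W)$ and $\rho_n=\omega(1/n)$.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|}
\hline
$\rho_n$ & delay $n$ & delay $n(1+o(1))$\\
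\hline
$\omega(1/\sqrt n)$ & $\kappa_\eps(\alpha)\sqrt n$ & $\kappa_\eps(\alpha)\sqrt n$\\
\hline
$O(1/\sqrt n)$ & $-\Theta(1/\rho_n)+O(\sqrt n)$ & $\kappa_\eps(\alpha)\sqrt n$\\
\hline
\end{tabular}
\end{table}

\section{Proofs}\label{proofs}
Throughout, $n$ is large, $\rho=\rho_n$, and $\delta>0$ is a small constant on
which implied constants may depend. The converses use only the error probability
averaged over $m$ and $\nu$, so in them we may fix any randomization in the code.

Both directions are expressed through one statistic. For a type $P$ of length $k$
let
\[
\lambda_P(x;y)\de\ln\frac{W^k(y|x)}{\max\{(PW)^k(y),\ e^{k\alpha}W_\star^k(y)\}},
\]
with value $-\infty$ when the numerator vanishes. If $x$ has type $P$ and
$Y\sim W^k(\cdot|x)$, the law of $\lambda_P(x;Y)$ depends only on $P$. Define
\[
u_k(\eps)\de\max_Pq_\eps\big(\lambda_P(x;Y)\big).
\]
The following lemma involves no coding and no sampling. It is derived from the
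central limit theorem in Appendix~\ref{appA}.

\begin{lemma}\label{clt}
The coefficient $\kappa_\eps(\alpha)$ is finite and continuous in
$\eps\in(0,1)$, and
\[
u_k(\eps)=kC(\alpha)+\kappa_\eps(\alpha)\sqrt k+o(\sqrt k).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}
Let $\rho=\omega(1/n)$. We show that $\ln M_2^*$ lies between two values of
$u_k$, each with $k$ smaller than $n$ by roughly $1/\rho$.

\subsubsection{Achievability}
We begin with a sampling rule that does not depend on the codebook. Let
$h=\lceil\ln^2n\rceil$.

\begin{lemma}\label{wake}
There is a constant $K=K(W,\delta)$ such that for all $n$ and $L$ some sampling
rule has these two properties.
\begin{enumerate}
\item[(i)] If the input is $x^*$ in $h$ consecutive slots starting at a multiple
of $L$, then the next $n$ slots are all sampled with probability at least
$1-\delta$.
\item[(ii)] Under pure noise, the expected number of samples before time $t$ is
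at most $Kt/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y^*$ and $\theta$ with $W_\star(y^*)<\theta<W_{x^*}(y^*)$, and give an
output $y$ the score $\mathbf 1\{y=y^*\}-\theta$. Scores have positive mean under
$W_{x^*}$. By the strong law of large numbers there is $b>0$ such that, with
probability at least $1-\delta$, all their partial sums exceed $-b$.

Launch a \emph{probe} at every multiple of $L$. A probe reads consecutive outputs
and quits as soon as their total score is at most $-b$. If it survives $h$
outputs, it reads $n$ more unconditionally and ends. A slot is sampled when some
probe reads it. This gives (i).

Under noise the scores have negative mean. By the Chernoff bound, the total of
$r$ scores exceeds $-b$ with probability at most $K'e^{-cr}$, for constants
$K',c>0$. The expected length of a probe is therefore at most
\[
\sum_{r\ge0}K'e^{-cr}+nK'e^{-ch},
\]
which is bounded in $n$. At most $t/L$ probes start before $t$, and (ii) follows.
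\end{proof}

Set
\begin{gather*}
L=\lceil2K/(\delta\rho)\rceil,\qquad k=n-L-h,\\
\gamma=u_k(\eps-4\delta),\qquad
M=\big\lfloor e^{\gamma-(n-k)\alpha}/(n^2\Gamma)\big\rfloor,
\end{gather*}
and let $P$ be a type attaining $\gamma$. Note that $n-k=o(n)$, so $M\to\infty$
by Lemma~\ref{clt}. The codeword of $m$ consists of $L+h$ copies of $x^*$
followed by a \emph{payload} $c(m)$. The payloads are independent and uniform on
the type class of $P$. Transmission starts at $\sigma=\nu$.

Say that $(t,m')$ \emph{passes} if
\[
\lambda_P\big(c(m');Y_{t-k+1}^t\big)\ge\gamma .
\]
The receiver samples as in Lemma~\ref{wake}. It stops at the first $t$ such that
the last $k$ slots were sampled and some $(t,m')$ passes, and it declares such an
$m'$. If there is no such $t$, it makes an arbitrary decision at time $A+n-1$.
Transmission succeeds unless one of the following four events occurs.

\emph{The payload is not fully sampled.} The preamble contains $h$ consecutive
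slots starting at a multiple of $L$, and the next $n$ slots cover the payload. By
(i), this event has probability at most $\delta$.

\emph{More than $\rho\sigma$ samples are taken before time $\sigma+n$.} Condition
on $\sigma\ge2n^2$, which fails with probability $o(1)$. Then
$n\le\rho\sigma/2$, so more than $\rho\sigma/2$ samples must precede $\sigma$. By
(ii) and Markov's inequality, this has probability at most
$2K/(\rho L)\le\delta$.

\emph{The pair $(\sigma+n-1,m)$ does not pass.} This has probability at most
$\eps-4\delta$, by the choice of $\gamma$.

\emph{Another pair $(t,m')$ with $t\le\sigma+n-1$ passes.} If $t<\sigma$, the
window holds pure noise. Passing requires
$W_\star^k(y)\le e^{-\gamma-k\alpha}W^k(y|c(m'))$, so it has probability at most
$e^{-\gamma-k\alpha}$.

If $t\ge\sigma$, write $c=c(m')$ and let $y$ be the outputs in the window. Suppose
for a moment that $c$ is i.i.d.\ with law $P$. Then each $c_i$ is independent of
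$(c_1,\dots,c_{i-1},y_1,\dots,y_i)$. This is clear for $m'\ne m$. For $m'=m$ it
holds because the window is early, so $y_i$ is received before $c_i$ is sent.
Averaging over $c_k,c_{k-1},\dots,c_1$ in turn gives, with $0/0=0$,
\[
\mathbb E\prod_{i=1}^k\frac{W(y_i|c_i)}{PW(y_i)}\le1 .
\]
The pair thus passes with probability at most $e^{-\gamma}$. Conditioning $c$ to
have type $P$ multiplies this bound by at most $\Gamma$. Altogether, the fourth
event has probability at most
\[
AMe^{-\gamma-k\alpha}+nM\Gamma e^{-\gamma}=O(1/n).
\]

Hence some codebook has average error probability at most
$\eps-2\delta+o(1)\le\eps-\delta$. By Markov's inequality, at least $\delta M$ of
its messages have error probability at most $\eps$. Keep only these, and let the
receiver run the same tests as before. We obtain
\begin{equation}\label{lower}
\begin{gathered}
\ln M_2^*\ge u_k(\eps-4\delta)-O(n-k),\\
n-k=O(1/\rho+\ln^2n).
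\end{gathered}
\end{equation}

\subsubsection{Converse}
Let $T$ be an interval of $k\le n$ slots and let $x\in\cX^k$ have type $P$. Let
$\PP_{T,x}$ and $\PP_{T,P}$ be the output laws that equal $W^k(\cdot|x)$ and
$(PW)^k$ on $T$, respectively, and are pure noise elsewhere. Put
$\gamma=u_k(\eps+3\delta)$. Split an arbitrary event $E$ according to whether
$\lambda_P(x;Y_T)>\gamma$. Since $e^{k\alpha}\le A$, this gives
\begin{equation}\label{change}
\PP_{T,x}(E)\le1-\eps-3\delta+e^\gamma\big[\PP_{T,P}(E)+A\,\PP_\star(E)\big].
\end{equation}

Now take a code with $M=M_2^*$ messages, and set $L=\lfloor\delta/\rho\rfloor$
and $k=n-L$. Let $B_t$ be the event that one of the first
$\lfloor2\rho A\rfloor$ sampling times lies in $[t,t+L)$. The first sampling time
from $t$ on, and its rank, are determined by the outputs before $t$. Under
$\PP_{m,t}$ those outputs are pure noise, so
$\PP_{m,t}(B_t)=\PP_\star(B_t)$. Each sampling time lies in at most $L$ of the
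intervals, so
\[
\frac1A\sum_{t=1}^A\PP_\star(B_t)\le2\rho L\le2\delta .
\]
A successful run takes at most $\rho(A+n)\le2\rho A$ samples. Given $m$ and
$\nu=t$, success therefore implies either $B_t$ or
\[
E_{m,t}\de\{\hat m=m,\ \tau=t+n-1,\ \cS^\tau\cap[t,t+L)=\emptyset\}.
\]
Thus the average of $\PP_{m,t}(E_{m,t})$ over $m$ and $t$ is at least
$1-\eps-2\delta$.

The event $E_{m,t}$ depends neither on the outputs in $[t,t+L)$ nor on those
after $t+n-1$. Hence $\PP_{m,t}(E_{m,t})=\PP_{T,x}(E_{m,t})$, where
$T=[t+L,t+n)$ and $x$ is the actual channel input on $T$. (It includes idle
symbols if the transmitter starts late.) The events $E_{m,t}$ are pairwise
disjoint, and for fixed $t$ at most $\Gamma$ laws $\PP_{T,P}$ arise. Averaging
\eqref{change} over $m$ and $t$ yields
\[
1-\eps-2\delta\le1-\eps-3\delta+e^\gamma(\Gamma+1)/M,
\]
that is,
\begin{equation}\label{upper}
\ln M_2^*\le u_{n-\lfloor\delta/\rho\rfloor}(\eps+3\delta)+O(\ln n).
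\end{equation}

\subsubsection{The two regimes}
For a fixed $\delta$, Lemma~\ref{clt} turns \eqref{lower} and \eqref{upper} into
\begin{align*}
\ln M_2^*&\ge nC(\alpha)-O(1/\rho)-O(\sqrt n),\\
\ln M_2^*&\le nC(\alpha)-\delta C(\alpha)/\rho+O(\sqrt n).
\end{align*}
Since $C(\alpha)>0$, this is \eqref{slow}.

If $\rho=\omega(1/\sqrt n)$, both bounds have $k=n-o(\sqrt n)$. All limit points
of $(\ln M_2^*-nC(\alpha))/\sqrt n$ then lie between
$\kappa_{\eps-4\delta}(\alpha)$ and $\kappa_{\eps+3\delta}(\alpha)$. Letting
$\delta\to0$ gives \eqref{fast}.

It remains to check \eqref{classical} when $W_\star$ has no zero entry. For
$\alpha<\bar\alpha$ we have $C(\alpha)=C$, and both $\Pi^*$ and $\Pi_\alpha$
equal the set of inputs achieving $C$. Every $a\in\cK$ has $a_1\le0$, while
$(0,s)\in\cK$ for all $s\ge0$. Letting $s\to\infty$ in \eqref{kappa} gives
\[
\kappa_\eps(\alpha)=\max_{P\in\Pi_\alpha}q_\eps(G_1^P)
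=-\sqrt{V_\eps(\alpha)}\,Q^{-1}(\eps),
\]
because $G_1^P$ has variance $V(P,W)$. \qed

\subsection{Proof of Theorem~\ref{small}}
\subsubsection{Achievability}
Use the scheme above, but start at $\sigma=L\lceil\nu/L\rceil$. This exceeds $A$
with probability $o(1)$, in which case we start at $A$ and count an error. A probe
now begins together with the codeword, so a preamble of length $h$ suffices and
we take $k=n-h$. The same four bounds apply. On success the delay is less than
$n+L$, which is at most $d_n$ because $L=O(1/\rho)$. Hence
\[
\ln M_1^*\ge u_{n-h}(\eps-4\delta)-O(\ln^2n).
\]

\subsubsection{Converse}
Take a code with $M=M_1^*$ messages, write $d=d_n$, and put
\[
E_{m,t}=\{\hat m=m,\ t\le\tau<t+d\}.
\]
A correct decision before time $\nu$ has average probability at most $1/M$. So
the average of $\PP_{m,t}(E_{m,t})$ is at least $1-\eps-1/M$. Replacing
$\sigma(t,m)$ by $\min\{\sigma(t,m),t+d\}$ does not change these probabilities.

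Apply \eqref{change} with $k=n$, with $T=[\sigma,\sigma+n)$, and with $x$ the
codeword of $m$. For fixed $t$ the events $E_{m,t}$ are disjoint, and at most
$(d+1)\Gamma$ laws $\PP_{T,P}$ arise. Each outcome lies in at most $d$ of all the
events $E_{m,t}$. Averaging gives
\[
3\delta M\le1+e^\gamma\big[(d+1)\Gamma+d\big],
\]
so $\ln M_1^*\le u_n(\eps+3\delta)+O(\ln n)$. Apply Lemma~\ref{clt} to both
bounds and let $\delta\to0$. \qed

\subsection{Proof of Proposition~\ref{counter}}
\subsubsection{Part (a)}
Here $A=1$, so a successful run takes at most $\rho n$ samples. A deterministic
receiver has at most $|\cY|^{\rho n}$ such runs, and each yields one message.
Hence $(1-\eps)M\le|\cY|^{\rho n}$.

\subsubsection{Part (b)}
For this channel $\bar\alpha=0$, $\alpha(W)=C$, and
\[
J(P)=(1-P(\star))C-\alpha .
\]
The uniform input on $\{0,1\}$ has $I=C$ and $J=C-\alpha$. Therefore
$C(\alpha)=C-\alpha$, and every $P\in\Pi^*$ has $P(\star)=0$, so that $G_2^P$ has
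variance $v$. Every $a\in\cK$ has $a_2\le0$, while $(s,0)\in\cK$ for all
$s\ge0$. Thus $\kappa_\eps(\alpha)=-\sqrt v\,Q^{-1}(\eps)$.

Now let $P\in\Pi_\alpha\subseteq\Pi^*$. Its output distribution is not uniform,
so by symmetry we may assume $w\de P(1)-P(0)>0$. Put
\[
\xi\de\ln\frac{PW(1)}{PW(0)}=2\operatorname{artanh}\big(w(1-2p)\big).
\]
Convexity of $\operatorname{artanh}$ on $[0,1)$ gives $0<\xi\le w\ell$. Hence
\begin{align*}
\frac{V(P,W)}{p(1-p)}&=\frac{1+w}2(\ell-\xi)^2+\frac{1-w}2(\ell+\xi)^2\\
&=\ell^2-\xi(2w\ell-\xi)<\ell^2 .
\end{align*}

Part (c) is proved in Appendix~\ref{appB}. \qed

\section{Concluding remarks}
The phase transition of \cite{LT} rests on two facts. A sequential test rejects
noise at constant expected cost, so the receiver can afford to wake up every
$O(1/\rho)$ slots. Conversely, it cannot wake up much more often, because nothing
it sees before the arrival tells it when to look. What remains is a comparison
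between $1/\rho$ and the $\sqrt n$ fluctuations of one likelihood ratio. We have
not determined the constant hidden in $\Theta(1/\rho)$, nor the conditions under
which the remainder in Theorem~\ref{small} is logarithmic.

\appendices
\section{Proof of Lemma~\ref{clt}}\label{appA}
Assume first that $W_\star$ has no zero entry. Write
$\psi_\eps(Z,a)=q_\eps(\min(Z+a))$, which is nondecreasing in each coordinate
of $a$.

\emph{Quantiles.} Suppose $Z^k$ converges in law to a Gaussian pair $G$, possibly
degenerate, and $\eps_k\to\eps\in(0,1)$. Then, for any vectors
$a^k\in\mathbb R^2$,
\begin{equation}\label{quant}
\psi_{\eps_k}(Z^k,a^k)-\psi_\eps(G,a^k)\to0 .
\end{equation}
Adding a constant to both coordinates of $a^k$ leaves the difference unchanged,
so we may assume $\min(a^k)=0$. Passing to subsequences, we may assume
$a^k\to a\in[0,\infty]^2$. Both $\min(Z^k+a^k)$ and $\min(G+a^k)$ then converge in
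law to $\min(G+a)$. This limit is a continuous real function of $G$, and $G$ has
connected support. So the limit is supported on an interval or a point, and its
quantile function is continuous on $(0,1)$. Both terms in \eqref{quant} therefore
tend to its $\eps$-quantile.

\emph{Finiteness and continuity.} If $P(x)W_x(y)>0$, then
\begin{equation}\label{bound}
P(x)W_x(y)\le PW(y)\le1 .
\end{equation}
The contribution of $x$ to $\Sigma(P)$ is thus $O(P(x)\ln^2P(x))$ as
$P(x)\to0$, so $\Sigma$ is continuous. By \eqref{maxmin}, $\min(a)\le0$ for all
$a\in\cK$. Hence $\kappa_\eps(\alpha)\le\max_{P,i}q_\eps(G_i^P)<\infty$.

Let $\eps_k\to\eps$ and $P_k\to P$. By \eqref{quant}, both
$\psi_{\eps_k}(G^{P_k},a^k)$ and $\psi_\eps(G^{P_k},a^k)$ equal
$\psi_\eps(G^P,a^k)+o(1)$. By compactness of $\Pi^*$, it follows that
$\psi_{\eps_k}(G^P,a)-\psi_\eps(G^P,a)\to0$ uniformly over
$(P,a)\in\Pi^*\times\cK$. So $\kappa_\eps(\alpha)$ is continuous in $\eps$.

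\emph{Normal approximation.} Let $P_k\to P$, where $P_k$ is a type of length $k$.
For $x$ of type $P_k$ and $Y\sim W^k(\cdot|x)$,
\[
\frac{\lambda_{P_k}(x;Y)-kC(\alpha)}{\sqrt k}=\min(Z^k+a^k),
\quad a^k\de\sqrt k\,\Delta(P_k).
\]
Here $Z^k$ is a sum of $k$ independent centered pairs, with total covariance
$\Sigma(P_k)$. By \eqref{bound}, each pair has size $O(\ln k/\sqrt k)$. The
Lindeberg central limit theorem shows that $Z^k$ converges in law to $G^P$. By
\eqref{quant},
\begin{equation}\label{approx}
\frac{q_\eps(\lambda_{P_k}(x;Y))-kC(\alpha)}{\sqrt k}=\psi_\eps(G^P,a^k)+o(1).
\end{equation}

\emph{Upper bound.} Let $P_k$ attain $u_k(\eps)$, and consider any subsequence
along which $P_k\to P$. If $P\in\Pi^*$, then
$\psi_\eps(G^P,a^k)\le\kappa_\eps(\alpha)$ because $a^k\in\cK$. If
$P\notin\Pi^*$, then $\min(a^k)\to-\infty$, and \eqref{approx} tends to
$-\infty$.

\emph{Lower bound.} Fix $P\in\Pi^*$ and $a=s\Delta(P')\in\cK$. Let $P_k$ be a
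type within $O(1/k)$ of
\[
(1-s/\sqrt k)P+(s/\sqrt k)P' .
\]
Both coordinates of $\Delta$ are concave and are nonnegative at $P$. Rounding to
a type changes them by $O(\ln k/k)$. Hence $a^k\ge a-o(1)$ coordinatewise, and
\eqref{approx} is at least $\psi_\eps(G^P,a)-o(1)$. Take the supremum over $P$
and $a$.

\emph{The case $W_\star(y_0)=0$ for some $y_0$.} Now $C(\alpha)=C$. Repeat the
proof with all second coordinates deleted and with $\Pi^*=\Pi_\alpha$, the set of
inputs achieving $C$. The upper bound remains valid because
\[
\lambda_{P_k}(x;Y)\le\ln\frac{W^k(Y|x)}{(P_kW)^k(Y)}.
\]
In the lower bound, $P_kW(y_0)\to PW(y_0)>0$. So $y_0$ occurs in $Y$ with
probability tending to one, and then this inequality is an equality. The
coefficient obtained is
$\max_{P\in\Pi_\alpha}q_\eps(G_1^P)=-\sqrt{V_\eps(\alpha)}\,Q^{-1}(\eps)$. \qed

\section{Proof of Proposition~\ref{counter}(c)}\label{appB}
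Take a code with $M=M_1^*$ messages and delay $d=d_n$. Let $\PP$ denote the
average of $\PP_{m,t}$ over $m$ and $t$. Without affecting success, we may stop
sampling after $\lfloor2\rho A\rfloor$ samples and assume $\sigma\le\nu+d$. Put
$r=\lceil4\rho d\rceil=O(n\rho)=o(\ln n)$. We may assume $M\ge np^{-r}$, as
otherwise the claim is trivial.

Let $F_t$ be the event that at most $r$ samples fall in $[t,t+d)$. Each sample
lies in at most $d$ such intervals, so on every outcome $F_t$ holds for at least
half of the times $t\le A$. On $F_t$, the likelihood ratio of $\PP_{m,t}$ to
$\PP_\star$ for the samples before $t+d$ lies in $[p^r,p^{-r}]$. Therefore
\[
\PP(F_\nu)\ge p^r/2,\qquad
\PP(F_\nu,\text{ success})\le p^{-r}/M\le1/n .
\]

Let $N$ be the number of flipped codeword symbols. Define $z$ by
\[
\ell z=nC-\ln M+\ln\big(n(d+1)\big).
\]
Compare $\PP_{m,t}$ with the law that is uniform on the codeword's slots and pure
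noise elsewhere. The likelihood ratio is $e^{nC-\ell(N-np)}$, and for fixed $t$
at most $d+1$ such laws arise. Since the events $\{\hat m=m\}$ are disjoint,
\[
\PP(N\ge np+z,\text{ success})\le e^{nC-\ell z}(d+1)/M=1/n .
\]

The event $F_t$ is determined by the outputs before $t$ and the first $r$ samples
from $t$ on. Given these, at least $n-r$ codeword symbols are still flipped
independently with probability $p$. So $\PP(F_\nu^c,\,N<np+z)$ is at most
$(1-p^r/2)\beta$, where
\[
\beta=\PP\big(\mathrm{Bin}(n-r,p)<np+z\big)
\le\frac12+O\Big(\frac{\max\{z,0\}+r}{\sqrt n}\Big)
\]
by the Berry--Esseen theorem. Adding the three contributions to success gives
\[
\frac12\le\frac2n+\frac12-\frac{p^r}4+O\Big(\frac{\max\{z,0\}+r}{\sqrt n}\Big).
\]
Since $p^r=n^{-o(1)}$, this forces $z=\Omega(\sqrt n\,p^r)$. Hence
$\ln M\le nC-\Omega(\sqrt n\,p^r)$, which is the claim. \qed

\begin{thebibliography}{99}

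\bibitem{TCW} A.~Tchamkerten, V.~Chandar, and G.~W. Wornell, ``Communication
under strong asynchronism,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~10,
2009.

\bibitem{CTT} V.~Chandar, A.~Tchamkerten, and D.~Tse, ``Asynchronous capacity per
unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.

\bibitem{Pol} Y.~Polyanskiy, ``Asynchronous communication: Exact synchronization,
universality, and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3,
2013.

\bibitem{CT} V.~Chandar and A.~Tchamkerten, ``Sampling constrained asynchronous
communication: How to sleep efficiently,'' arXiv:1501.05930, 2015.

\bibitem{LT} L.~Li and A.~Tchamkerten, ``Second order asymptotics for
communication under strong asynchronism,'' arXiv:1710.07025, 2017. Journal
version in \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{Gray} R.~M. Gray, ``Sliding-block joint source/noisy-channel coding
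theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~6, 1976.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in
the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
2010.

\bibitem{TCC} A.~Tchamkerten, V.~Chandar, and G.~Caire, ``Energy and sampling
constrained asynchronous communication,'' \emph{IEEE Trans. Inf. Theory},
vol.~60, no.~12, 2014.

\bibitem{Wald} A.~Wald, ``Sequential tests of statistical hypotheses,''
\emph{Ann. Math. Statist.}, vol.~16, no.~2, 1945.

\bibitem{BV} T.~Banerjee and V.~V. Veeravalli, ``Data-efficient quickest change
detection in minimax settings,'' arXiv:1211.3729, 2012.

\bibitem{Fei} A.~Feinstein, ``A new basic theorem of information theory,''
\emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, 1954.

\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel
capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, 1994.

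\bibitem{HKE} E.~Haim, Y.~Kochman, and U.~Erez, ``A note on the dispersion of
network problems,'' in \emph{Proc. IEEE Conv. Electrical and Electronics
Engineers in Israel}, 2012.

\bibitem{ST} J.~Scarlett and V.~Y.~F. Tan, ``Second-order asymptotics for the
discrete memoryless MAC with degraded message sets,'' arXiv:1408.1119, 2014.

\bibitem{CoverThomas} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information
Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable
Communication}. Wiley, 1968.

\end{thebibliography}
\end{document}
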